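\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RE}{\operatorname{Re}}

\title{Orderings of the Residue Classes of Parts in $k$-indivisible Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime $k,t\ge2$, Jackson and Otgonbayar ranked the residue classes modulo $t$ by how often they occur among the parts of the $k$-indivisible partitions of a large integer. They conjectured that this ranking never has ties, and that the number of rankings obtained as $k$ varies, divided by $\varphi(t)$, grows faster than $\log t$ and more slowly than $t$. We prove both conjectures, and show that the number of rankings has exact order $\varphi(t)\sqrt{t\log t}$. With the circle method we then obtain strict inequalities between the classes for all $k$ and $t$, coprime or not.
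\end{abstract}

\maketitle

\section{Introduction}

This article concerns the distribution of the parts of integer partitions among residue classes. A partition is called $k$-indivisible if none of its parts is a multiple of $k$. We write $b_k(n)$ for the number of such partitions of $n$. For $1\le r\le t$, we write $D_k(r,t;n)$ for the total number of their parts that are congruent to $r$ modulo $t$. For instance, the $3$-indivisible partitions of $5$ are $5$, $4+1$, $2+2+1$, $2+1+1+1$, and $1+1+1+1+1$. Thus $D_3(1,2;5)=11$ and $D_3(2,2;5)=4$.

For unrestricted partitions, the analogous counts were studied by Beckwith and Mertens \cite{BM}. The parts are equidistributed to first order, but the next term favors the class $r$ over the class $s$ whenever $r<s$. The same bias was found by Craig \cite{Craig} for partitions into distinct parts.

Jackson and Otgonbayar \cite{JO} discovered that $k$-indivisible partitions behave differently. For coprime $k$ and $t$ they obtained an asymptotic formula for $D_k(r,t;n)$, in which the first term that depends on $r$ is a positive multiple of
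\begin{equation}\label{EqScore}
\psi_{k,t}(r):=-\psi\left(\frac rt\right)+\frac1k\,\psi\left(\frac{r^*}{t}\right).
\end{equation}
Here $\psi=\Gamma'/\Gamma$, and $r^*$ is defined by $1\le r^*\le t$ and $kr^*\equiv r\pmod t$. The resulting order of the classes depends on $k$ in an irregular way. Already for $k=2$ and $t=3$ it is $1,3,2$, from most to least frequent.

Let $\NN(t)$ be the number of different orders that occur as $k\ge2$ runs over the integers coprime to $t$. It is shown in \cite{JO} that the order is $1,2,\dotsc,t$ once $k\ge 6(t^2-1)/\pi^2$. This gives $\NN(t)\ll t\varphi(t)$, while the lower bound proved there has order $\varphi(t)$. Jackson and Otgonbayar made two conjectures. The first is that $\psi_{k,t}(r)\ne\psi_{k,t}(s)$ whenever $r\ne s$, so that their formula decides every comparison. The second is that $\NN(t)/\varphi(t)$ grows sublinearly and superlogarithmically.

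We prove both conjectures. We also find the true order of growth of $\NN(t)$, and remove the coprimality assumption from the resulting inequalities.

\begin{theorem}\label{ThmIntro}
Let $t\ge2$.
\begin{enumerate}
\item Suppose $k\ge2$, $1\le r<s\le t$, and $k\nmid\gcd(r,s,t)$. Then for all large $n$ the difference $D_k(r,t;n)-D_k(s,t;n)$ has a fixed sign, and its absolute value is $\gg_{k,t}\sqrt n\,b_k(n)$.
\item With absolute implied constants,
\[
\NN(t)\asymp\varphi(t)\sqrt{t\log t}.
\]
\end{enumerate}
\end{theorem}

The condition in (1) is necessary, since both counts vanish when $k\mid\gcd(r,s,t)$.

\section{Preliminaries and Statement of Main Results}

We write $\{x\}$ for the fractional part of $x$, $e(x):=e^{2\pi ix}$, and $|E|$ for the Lebesgue measure of a set $E\subset\mathbb R$. For coprime $k,t\ge2$, we say that $r$ \emph{outranks} $s$ if $\psi_{k,t}(r)>\psi_{k,t}(s)$. We call this relation on $\{1,\dotsc,t\}$ the \emph{$k$-ordering}. Thus $\NN(t)$ is the number of distinct $k$-orderings. Our main results are as follows.

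\begin{theorem}\label{ThmTies}
Suppose $k,t\ge2$ are coprime and $1\le r<s\le t$. Then $\psi_{k,t}(r)-\psi_{k,t}(s)$ is transcendental. In particular it is non-zero, and the $k$-ordering is a total order.
\end{theorem}

\begin{theorem}\label{ThmCount}
There are absolute constants $C_1,C_2>0$ such that, for all $t\ge2$,
\[
C_1\varphi(t)\sqrt{t\log t}\le\NN(t)\le C_2\varphi(t)\sqrt{t\log t}.
\]
\end{theorem}

With $\gamma$ denoting Euler's constant, put $g(x):=-\psi(x)-\gamma$ for $0<x\le1$. We have $g(x)=\frac1x-(\psi(1+x)+\gamma)$, and $\psi(1+x)+\gamma$ increases from $0$ to $1$ on $[0,1]$. Hence
\begin{equation}\label{EqG}
0\le\frac1x-1\le g(x)\le\frac1x,
\qquad
-g'(x)=\psi'(x)=\sum_{m\ge0}\frac1{(m+x)^2}>1.
\end{equation}
Let $C(r):=\cot(\pi r/t)$ for $1\le r<t$, and $C(t):=0$. Gauss's formula (see \cite{Lehmer}) states that, for $1\le r\le t$,
\begin{equation}\label{EqGauss}
g\left(\frac rt\right)=\log t+\frac\pi2C(r)
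-\sum_{a=1}^{t-1}\cos\left(\frac{2\pi ar}t\right)\log\left(2\sin\frac{\pi a}t\right).
\end{equation}

We use two further classical results. The first is Baker's theorem \cite[Theorem 2.1]{Baker}: if $\ell_1,\dotsc,\ell_h$ are logarithms of non-zero algebraic numbers and are linearly independent over $\mathbb Q$, then $1,\ell_1,\dotsc,\ell_h$ are linearly independent over $\overline{\mathbb Q}$. The second is van der Corput's estimate \cite[Theorem 5.9]{Titchmarsh}: if $F$ is real and twice continuously differentiable, with $|F''|\asymp\lambda$ on an interval of length $N\ge1$, then the sum over the integers of that interval satisfies
\begin{equation}\label{EqVdC}
\sum_n e(F(n))\ll N\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}

Theorem \ref{ThmTies} is proved in Section 3. In Section 4 we study the values of $k$ at which two classes exchange places, and in Section 5 we deduce Theorem \ref{ThmCount}. Section 6 contains the circle method argument and completes the proof of Theorem \ref{ThmIntro}. We close with some remarks in Section 7.

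\section{The proof of Theorem \ref{ThmTies}}

We use Baker's theorem to separate the multiple of $\pi$ in \eqref{EqGauss} from the real logarithms, and then apply a Galois automorphism. Both devices come from work on the vanishing of periodic Dirichlet series at $1$; see Baker, Birch, and Wirsing \cite{BBW}, and Murty and Saradha \cite{MS}.

\begin{proof}[Proof of Theorem \ref{ThmTies}]
Set $\alpha:=C(r)-C(s)$ and $\alpha^*:=C(r^*)-C(s^*)$. Among the real numbers $\log(2\sin(\pi a/t))$, choose a basis $\ell_1,\dotsc,\ell_h$ of their span over $\mathbb Q$. By \eqref{EqScore} and \eqref{EqGauss},
\[
\psi_{k,t}(r)-\psi_{k,t}(s)=\frac\pi2\left(\alpha-\frac{\alpha^*}k\right)+\sum_{j=1}^h\beta_j\ell_j
\]
with algebraic $\beta_j$. The logarithms $\pi i,\ell_1,\dotsc,\ell_h$ are linearly independent over $\mathbb Q$, because only the first is non-real. By Baker's theorem the difference is therefore transcendental unless $\alpha=\alpha^*/k$.

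Suppose that $\alpha=\alpha^*/k$. Let $\xi:=e(1/t)$, and let $\sigma$ be the automorphism of $\mathbb Q(\xi)$ with $\sigma(\xi)=\xi^k$. Since $iC(a)=(1+\xi^a)/(1-\xi^a)$ for $a<t$, and $t^*=t$, we have
\[
\sigma(i\alpha^*)=i\alpha=\frac{i\alpha^*}{k}.
\]
Iterating $\varphi(t)$ times gives $\alpha^*=k^{-\varphi(t)}\alpha^*$. Hence $\alpha^*=0$, and so $C(r)=C(s)$. The cotangent is injective on $(0,\pi)$, which forces $s=t$ and $r=t/2$. Then $k$ is odd, so $r^*=r$ and $s^*=s$. In this case
\[
\psi_{k,t}(r)-\psi_{k,t}(s)=\left(1-\frac1k\right)\left(\psi(1)-\psi\left(\tfrac12\right)\right)=2\left(1-\frac1k\right)\log2,
\]
which is also transcendental.
\end{proof}

\section{Estimates Relevant to $\NN(t)$}

All implied constants in this section and the next are absolute. The map $r\mapsto r^*$ depends only on the residue $c$ of $k$ modulo $t$, which we take in the range $1\le c<t$. For $1\le r<s\le t$ we define the \emph{crossing value}
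\[
\kappa_c(r,s):=\frac{g(r^*/t)-g(s^*/t)}{g(r/t)-g(s/t)}.
\]
For $k\equiv c\pmod t$ we have
\[
\psi_{k,t}(r)-\psi_{k,t}(s)=\left(g\left(\frac rt\right)-g\left(\frac st\right)\right)\left(1-\frac{\kappa_c(r,s)}k\right).
\]
Thus $s$ outranks $r$ exactly when $k<\kappa_c(r,s)$, and by Theorem \ref{ThmTies} we never have $k=\kappa_c(r,s)$. Consequently, two integers $2\le k<k'$ in the class $c$ give the same ordering if and only if no crossing value of that class lies in $(k,k')$. From \eqref{EqG} we also have
\begin{equation}\label{EqCrossingBound}
\kappa_c(r,s)\le\frac{t^2}{r^*(s-r)}.
\end{equation}

For the rest of this section $t$ is large, and we set
\[
L:=\log t,\qquad U:=\sqrt{tL}.
\]
Our aim is to show that, for a positive proportion of the admissible $k$ of size $tU$, the ordering changes when $k$ is replaced by $k+t$. We first check that an ordering in this range almost determines the class of $k$.

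\begin{lemma}\label{LemmaMultiplicity}
Consider the integers $k\in[tU,2tU]$ with $\gcd(k,t)=1$ and $\{k/t\}\in[\frac13,\frac23]$. Those that produce any one ordering lie in at most $100$ residue classes modulo $t$.
\end{lemma}

\begin{proof}
Let $k$ be such an integer, let $c$ be its residue, and put $Y:=t/U$. Let $v(r)$ be the number of $s>r$ that outrank $r$. The function $v$ depends only on the ordering. By \eqref{EqCrossingBound} we have $v(r)\le Y/r^*$, so at most $100$ values of $r$ satisfy $v(r)\ge Y/100$. It is enough to show that $c$ is one of them.

We have $c^*=1$. Let $1\le m<Y/88$ and $s=c+m$. Then $s\le t$ and $s^*\ge2$, so by \eqref{EqG},
\[
g\left(\frac1t\right)-g\left(\frac{s^*}t\right)\ge\frac t2-1\ge\frac t4,
\qquad
g\left(\frac ct\right)-g\left(\frac st\right)\le\psi'\left(\frac13\right)\frac mt\le\frac{11m}t.
\]
Therefore $\kappa_c(c,s)\ge t^2/(44m)>2tU\ge k$. It follows that $v(c)\ge Y/88-1\ge Y/100$.
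\end{proof}

To locate the crossing values we introduce
\[
w(x):=\frac1{\psi'(x)},\qquad \mu(x):=\frac{w(x)}{w'(x)}=-\frac{\psi'(x)}{\psi''(x)}.
\]
On $(0,1)$ we have $0<w<1$ and $w'>0$. The meromorphic function $\mu$ is not identically zero and vanishes at $0,-1,-2,\dotsc$, so it is not affine. We may therefore fix a closed interval $I\subset(0,1)$ of positive length, and a constant $w_0>0$, such that
\[
\mu''\ne0\quad\text{and}\quad w_0\le w\le1.01w_0\qquad\text{on }I.
\]
Put $J:=t^{1/100}$, and let $\JJ$ be the set of integers in $[\sqrt J,J]$. For $j\in\JJ$ define
\[
\delta_j:=\frac{w_0}{jL},\qquad \Phi_j(u):=\frac{t\,w(\{ju\})}{ju},
\]
and
\[
E_j:=\left\{u\in[U,1.01U]:\ \{u\}\in\left[\tfrac13,\tfrac23\right],\ \{ju\}\in I,\ \{\Phi_j(u)\}\in\left[\tfrac13\delta_j,\tfrac23\delta_j\right]\right\}.
\]
Let $E$ be the union of the sets $E_j$. We note that
\begin{equation}\label{EqDeltaSum}
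\sum_{j\in\JJ}\delta_j\asymp1.
\end{equation}

\begin{lemma}\label{LemmaCrossing}
With $O(t^{6/5})$ exceptions, every integer $k$ with $\gcd(k,t)=1$ and $k/t\in E$ has a crossing value of its own class in the interval $(k,k+t)$.
\end{lemma}

\begin{proof}
Let $u=k/t\in E_j$, and let $c$ be the residue of $k$. Set
\[
r:=t\{ju\},\qquad m:=\lfloor\Phi_j(u)\rfloor,\qquad s:=r+m.
\]
Then $r\equiv jk\pmod t$, so that $r^*=j$. Moreover $m\asymp t/(jU)$ tends to infinity with $t$, and $m\le\sqrt t$. Since $r/t\in I$, we have $r<s\le t$. Define
\[
\widetilde\kappa:=\frac{t^2w(r/t)}{jm}=\frac{k\,\Phi_j(u)}m.
\]
As $m=(1+o(1))\Phi_j(u)$, we find that
\begin{equation}\label{EqApproxCrossing}
\frac{\widetilde\kappa-k}t=\frac{u\{\Phi_j(u)\}}m
=(1+o(1))\,\frac{\{\Phi_j(u)\}}{\delta_j}\cdot\frac{w_0}{w(r/t)}\cdot\frac{u^2}{U^2}\in(0.3,\,0.7).
\end{equation}

Suppose that $s^*\ge t^{2/3}$. By \eqref{EqG} and Taylor's theorem,
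\[
g\left(\frac jt\right)-g\left(\frac{s^*}t\right)=\frac tj+O(t^{1/3}),
\qquad
g\left(\frac rt\right)-g\left(\frac st\right)=\frac m{t\,w(r/t)}\left(1+O\left(\frac mt\right)\right).
\]
Since $\widetilde\kappa\ll tU$, this gives
\[
\kappa_c(r,s)-\widetilde\kappa\ll tU\left(jt^{-2/3}+\frac mt\right)\ll t\left(JUt^{-2/3}+\frac1{\sqrt J}\right)=o(t).
\]
By \eqref{EqApproxCrossing}, $\kappa_c(r,s)$ lies in $(k,k+t)$.

It remains to count the $k$ for which $s^*<t^{2/3}$. The triple $(j,m,c)$ determines $r$ and $\widetilde\kappa$, and hence by \eqref{EqApproxCrossing} it determines $k$. Fix $j$ and $m$, and let $d=\gcd(m,t)$. We have $s^*\equiv j+mc^{-1}\pmod t$. As a function of $c$, this takes each value at most $d$ times, and all of its values lie in one class modulo $d$. Thus $s^*<t^{2/3}$ for at most $t^{2/3}+d\le2t^{2/3}$ values of $c$. The number of exceptions is at most $2Jt^{1/2}t^{2/3}\ll t^{6/5}$.
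\end{proof}

We now estimate the measure of $E$ by the second moment method.

\begin{lemma}\label{LemmaFirstMoment}
For $j\in\JJ$, the set $E_j$ is a union of $O(t)$ intervals, and $|E_j|\gg U\delta_j$.
\end{lemma}

\begin{proof}
The conditions on $\{u\}$ and $\{ju\}$ cut out $O(jU)$ subintervals of $[U,1.01U]$, each of length at most $|I|/j$. Of these, $\gg jU$ have length exactly $|I|/j$. On each subinterval,
\[
\Phi_j'(u)=\frac{t\,w'(\{ju\})}u-\frac{t\,w(\{ju\})}{ju^2}\asymp\frac tU.
\]
So $\Phi_j$ increases by $O(t/(jU))$ on each subinterval, and by $\asymp t/(jU)$ on those of full length. As $t/(jU)\to\infty$, each subinterval meets $E_j$ in $O(t/(jU))$ intervals, and a proportion $\gg\delta_j$ of each full subinterval lies in $E_j$.
\end{proof}

For distinct $i,j\in\JJ$, let $X_{i,j}$ be the set of $x\in[0,1)$ with $\{ix\},\{jx\}\in I$. It is a union of at most $2J$ intervals. We put $W_j(x):=w(\{jx\})/j$. The next lemma says that $W_i$ and $W_j$ are rarely close to satisfying a given linear relation.

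\begin{lemma}\label{LemmaSublevel}
Suppose $i,j\in\JJ$ are distinct, and $h_1,h_2$ are integers that are not both zero. Then
\[
\left|\left\{x\in X_{i,j}:\ |h_1W_i(x)+h_2W_j(x)|<t^{-1/4}\right\}\right|\ll t^{-7/100}.
\]
\end{lemma}

\begin{proof}
We have $W_i,W_j\gg1/J$ on $X_{i,j}$, so the set is empty unless $h_1h_2\ne0$. In that case, put $R:=\log(W_i/W_j)$ and $\varepsilon:=Jt^{-1/4}$. Every $x$ in the set satisfies
\begin{equation}\label{EqRClose}
R(x)=\log|h_2/h_1|+O(\varepsilon).
\end{equation}

We work on one of the intervals of $X_{i,j}$. There $y_1:=\{ix\}$ and $y_2:=\{jx\}$ are affine in $x$, and $y_1-y_2=(i-j)(x-x_0)$ for some real $x_0$. With
\[
G(x):=\frac{\mu(y_1)}i-\frac{\mu(y_2)}j,
\]
we have
\[
R'(x)=-\frac{ij\,G(x)}{\mu(y_1)\mu(y_2)},\qquad G'(x)=\mu'(y_1)-\mu'(y_2).
\]
Because $\mu''$ does not vanish on $I$, the function $G$ is monotone on each side of $x_0$, and $|G'(x)|\gg|x-x_0|$. So for any $\rho>0$, the set where $|G|<\rho$ has measure $O(\sqrt\rho)$. Its complement consists of at most four intervals, on each of which $R$ is monotone and $|R'|\gg\rho$.

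Hence \eqref{EqRClose} holds on a set of measure $O(\sqrt\rho+\varepsilon/\rho)$. We take $\rho=\varepsilon^{2/3}$ and sum over the intervals of $X_{i,j}$. The total is $O(J\varepsilon^{1/3})=O(t^{-7/100})$.
\end{proof}

\begin{proposition}\label{PropMeasure}
We have $|E|\gg U$.
\end{proposition}

\begin{proof}
We claim that for distinct $i,j\in\JJ$,
\begin{equation}\label{EqSecondMoment}
|E_i\cap E_j|\ll U\delta_i\delta_j+Ut^{-7/100}.
\end{equation}
Let $H_j:=\lfloor1/(2\delta_j)\rfloor$ and
\[
K_j(y):=\Bigg|\frac1{H_j}\sum_{h=1}^{H_j}e(hy)\Bigg|^2.
\]
Then $K_j(y)\gg1$ when $\{y\}\le\delta_j$. The Fourier coefficients of $K_j$ are non-negative, are supported on $|h|<H_j$, and have sum $1$. The constant coefficient is $1/H_j\ll\delta_j$.

Write $u=n+x$ with $n\in\mathbb Z$ and $0\le x<1$, so that $\Phi_j(u)=tW_j(x)/(n+x)$. With $n$ running over $[U-1,1.01U]$, we obtain
\[
|E_i\cap E_j|\ll\int_{X_{i,j}}\sum_nK_i\left(\frac{tW_i(x)}{n+x}\right)K_j\left(\frac{tW_j(x)}{n+x}\right)dx.
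\]
We expand both kernels. The product of the constant terms contributes $O(U\delta_i\delta_j)$. The remaining terms contribute at most
\begin{equation}\label{EqOffDiagonal}
\max_{(h_1,h_2)\ne(0,0)}\int_{X_{i,j}}\Bigg|\sum_ne\left(\frac{tW(x)}{n+x}\right)\Bigg|\,dx,
\end{equation}
where $W:=h_1W_i+h_2W_j$, $|h_1|<H_i$, and $|h_2|<H_j$. In particular $W\ll L$.

By Lemma \ref{LemmaSublevel}, the $x$ with $|W(x)|<t^{-1/4}$ contribute $O(Ut^{-7/100})$ to \eqref{EqOffDiagonal}. For the other $x$ we apply \eqref{EqVdC} with $\lambda=t|W(x)|/U^3$. Since $t^{3/4}U^{-3}\le\lambda\ll t^{-1/2}$, the sum over $n$ is
\[
\ll Ut^{-1/4}+Ut^{-1/8}L^{1/4}\ll Ut^{-7/100}.
\]
This proves \eqref{EqSecondMoment}.

Let $S:=\sum_{j\in\JJ}|E_j|$. By Lemma \ref{LemmaFirstMoment} and \eqref{EqDeltaSum} we have $S\gg U$. By \eqref{EqSecondMoment} and \eqref{EqDeltaSum},
\[
\sum_{i\ne j}|E_i\cap E_j|\ll U+UJ^2t^{-7/100}\ll U.
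\]
The Cauchy--Schwarz inequality now gives
\[
|E|\ge\frac{S^2}{S+\sum_{i\ne j}|E_i\cap E_j|}\gg U.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ThmCount}}

\begin{proof}
We begin with the upper bound. Fix a class $c$ coprime to $t$, and let $Z:=\sqrt{t/\log t}\ge1$. A pair $r<s$ is determined by the two positive integers $r^*$ and $s-r$. By \eqref{EqCrossingBound}, the number of crossing values larger than $t^2/Z$ is therefore at most
\[
\sum_{j\le Z}\frac Zj\le Z(1+\log Z).
\]
So the $k>t^2/Z$ in this class produce at most $1+Z(1+\log Z)$ orderings. The class contains at most $t/Z+1$ positive integers $k\le t^2/Z$. Summing over $c$ gives
\[
\NN(t)\le\varphi(t)\left(\frac tZ+2+Z(1+\log Z)\right)\ll\varphi(t)\sqrt{t\log t}.
\]

For the lower bound we may assume that $t$ is large, since $\NN(t)\ge1$. Let $\tau(t)$ denote the number of divisors of $t$. By inclusion--exclusion, an interval of length $\ell$ contains $\varphi(t)\ell+O(\tau(t))$ fractions $k/t$ with $\gcd(k,t)=1$. By Lemma \ref{LemmaFirstMoment}, $E$ is a disjoint union of $O(Jt)$ intervals. Hence the number of such fractions in $E$ is
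\[
\varphi(t)|E|+O(Jt\,\tau(t))=\varphi(t)|E|+O(t^{6/5}).
\]

Let $\mathcal K$ be the set of their numerators, with the exceptions of Lemma \ref{LemmaCrossing} removed. As $\varphi(t)U\gg t^{7/5}$, Proposition \ref{PropMeasure} shows that $\#\mathcal K\gg\varphi(t)U$. If $k<k'$ are elements of $\mathcal K$ in the same class modulo $t$, then $(k,k')$ contains $(k,k+t)$, and so it contains a crossing value of that class. Thus $k$ and $k'$ give different orderings. By Lemma \ref{LemmaMultiplicity}, each ordering therefore comes from at most $100$ elements of $\mathcal K$. We conclude that
\[
\NN(t)\ge\frac{\#\mathcal K}{100}\gg\varphi(t)\sqrt{t\log t}.\qedhere
\]
\end{proof}

\section{Inequalities for $D_k(r,t;n)$}

In this section $k,t\ge2$ are arbitrary, and implied constants may depend on them. Let $d:=\gcd(k,t)$. When $d\mid r$, define $\widehat r$ by
\[
1\le\widehat r\le\frac td,\qquad \frac kd\,\widehat r\equiv\frac rd\pmod{\frac td}.
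\]
For $d=1$ the next proposition is due to Jackson and Otgonbayar \cite{JO}. Like them, we use Wright's form of the circle method \cite{Wright}.

\begin{proposition}\label{PropAsymptotic}
Let $A:=\frac{\pi^2}6\left(1-\frac1k\right)$ and $x:=\sqrt{A/n}$. Then, as $n\to\infty$,
\[
\frac{D_k(r,t;n)}{b_k(n)}=M_r(x)+O\left(n^{1/4}\log n\right),
\]
where
\[
tz\,M_r(z):=-\log(tz)-\psi\left(\frac rt\right)+
\begin{cases}
\dfrac dk\left(\log\left(\dfrac{ktz}d\right)+\psi\left(\dfrac{d\,\widehat r}t\right)\right)&\text{if }d\mid r,\\[2ex]
0&\text{if }d\nmid r.
\end{cases}
\]
\end{proposition}

\begin{proof}
Define
\[
P(q):=\prod_{k\nmid m}\frac1{1-q^m},\qquad
\Lambda_r(q):=\sum_{\substack{m\equiv r\ (\mathrm{mod}\ t)\\k\nmid m}}\frac{q^m}{1-q^m},
\]
where $m$ runs over positive integers. Then $b_k(n)$ and $D_k(r,t;n)$ are the coefficients of $q^n$ in $P(q)$ and $P(q)\Lambda_r(q)$. We apply Cauchy's formula with $q=e^{-z}$, $z=x+iy$, and $|y|\le\pi$.

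First suppose $|y|\le x$. By Mellin inversion, followed by a shift of the contour to $\RE\nu=\frac12$,
\begin{align*}
\sum_{m\equiv r\ (\mathrm{mod}\ t)}\frac{q^m}{1-q^m}
&=\frac1{2\pi i}\int_{(2)}\Gamma(\nu)\zeta(\nu)\zeta\left(\nu,\frac rt\right)(tz)^{-\nu}d\nu\\
&=\frac{-\log(tz)-\psi(r/t)}{tz}+O(x^{-1/2}).
\end{align*}
The class of $r$ contains multiples of $k$ only if $d\mid r$. In that case they are the numbers $km$ with $m\equiv\widehat r\pmod{t/d}$. Subtracting their contribution, we obtain
\begin{equation}\label{EqLambda}
\Lambda_r(q)=M_r(z)+O(x^{-1/2})=M_r(x)+O\left(x^{-1/2}+|y|x^{-2}\log(1/x)\right).
\end{equation}
The transformation law of Dedekind's eta function gives $P(q)=k^{-1/2}e^{A/z}(1+O(x))$. Hence
\begin{equation}\label{EqMajor}
P(q)e^{nz}=k^{-1/2}\exp\left(\frac{2A}x-\frac{Ay^2}{x^2z}\right)(1+O(x))
\ll\exp\left(\frac{2A}x-\frac{Ay^2}{2x^3}\right).
\end{equation}

Next suppose $x\le|y|\le\pi$. The power series $\log P(q)$ has non-negative coefficients, and the coefficient of $q^m$ is at least $1$ when $m\equiv1\pmod k$. Therefore
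\[
\log|P(q)|\le\log P(|q|)-\frac{|q|}{1-|q|^k}+\RE\frac q{1-q^k}.
\]
Write $q=\omega e^{-x-iv}$ with $\omega^k=1$ and $|v|\le\pi/k$. Then
\[
\frac q{1-q^k}=\frac1{kx}\cdot\frac\omega{1+iv/x}+O(1).
\]
If $\omega=1$, then $|v|\ge x$ and the real part of $\omega/(1+iv/x)$ is at most $\frac12$. Otherwise it is at most $\frac12(1+\cos(2\pi/k))<1$, because $1/(1+iv/x)$ lies on the circle with center $\frac12$ and radius $\frac12$. So $|P(q)|\ll e^{(A-\eta)/x}$ for some $\eta=\eta(k)>0$. Since $\Lambda_r(q)\ll x^{-2}$, this range contributes $O(x^{-2}e^{(2A-\eta)/x})$ to each coefficient.

Substituting $y=x^{3/2}u$ in \eqref{EqMajor} and using dominated convergence, we get $b_k(n)\asymp x^{3/2}e^{2A/x}$. Finally, \eqref{EqLambda} and \eqref{EqMajor} give
\[
D_k(r,t;n)-M_r(x)b_k(n)\ll x^{-1/2}\log(1/x)\,b_k(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIntro}]
Part (2) is Theorem \ref{ThmCount}. For part (1), set
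\[
\Delta:=tx\left(M_r(x)-M_s(x)\right).
\]
By Proposition \ref{PropAsymptotic}, it suffices to show that $\Delta$ has a fixed sign and stays away from zero as $x\to0$.

If $d$ divides neither $r$ nor $s$, then $\Delta=\psi(s/t)-\psi(r/t)>0$. If $d$ divides exactly one of them, then $\Delta=\pm\frac dk\log(1/x)+O(1)$, and the class not divisible by $d$ is the more frequent one.

If $d$ divides both, then $t/d\ge2$ because $r\ne s$, and $k/d\ge2$ because $k\nmid\gcd(r,s,t)$. These two integers are coprime, and
\[
\Delta=\psi_{k/d,\,t/d}\left(\frac rd\right)-\psi_{k/d,\,t/d}\left(\frac sd\right).
\]
This constant is non-zero by Theorem \ref{ThmTies}.
\end{proof}

\section{Remarks}

The ordering need not settle down to $1,2,\dotsc,t$ until $k$ has size about $t^2$. Nevertheless, Section 5 shows that a positive proportion of all orderings already come from $k\asymp t^{3/2}\sqrt{\log t}$. At that size the average gap between the crossing values of a class is comparable to $t$, the gap between the available values of $k$.

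We have determined the order of magnitude of $\NN(t)$, but not an asymptotic formula. If the crossing values behaved locally like a Poisson process, one would expect
\[
\NN(t)\sim\varphi(t)\sqrt{t\log t}\,\left(\frac\pi2\int_0^1\frac{dx}{\psi'(x)}\right)^{1/2}.
\]
This is only a heuristic. A proof would seem to need control of the higher intersections of the sets $E_j$, with $j$ almost as large as $\sqrt t$.

\end{document}
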